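\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\dot{\mathcal F}}
\newcommand{\cG}{\dot{\mathcal G}}
\newcommand{\cL}{\dot{\mathcal L}}
\newcommand{\T}{\mathsf T}
\newcommand{\PP}{\mathsf P}
\newcommand{\kk}{\mathsf k}
\newcommand{\bA}{\mathbf A}
\newcommand{\bK}{\mathbf K}
\newcommand{\bN}{\mathbf N}
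\newcommand{\bV}{\mathbf V}
\newcommand{\LH}[1]{L^q_t\dot H^{#1}}
\newcommand{\LX}[1]{L^q_t\dot X^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\title{The exact range of exponents for kinetic Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auscher and Niebel proved that $\partial_t+v\cdot\nabla_x+(-\Delta_v)^\beta$ is an isomorphism from their homogeneous kinetic Sobolev spaces onto the corresponding source spaces when $\beta\le1$ and the regularity satisfies $0\le\gamma\le2\beta$. We find the exact range of this theorem for every $\beta>0$ and $1<p<\infty$. With $\sigma=\min\{1/p,1-1/p\}$, it is $-\sigma<\gamma<2\beta+\sigma$ for the scale defined by velocity derivatives alone, and $\gamma>-\sigma$ for the two larger scales. More generally, we find the exact range in all mixed norms $L^q_tL^r_vL^p_x$ with exponents in $(1,\infty)$. The proof combines a kernel bound obtained in a weighted Wiener algebra with a scale-invariant velocity averaging estimate. We also answer their question on half-order derivatives along the transport field: the answer is positive exactly when $p<2$.
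\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A function space fits an evolution equation when the differential operator maps it isomorphically onto a natural space of data. For the Kolmogorov equation
\begin{equation}\label{eq:kol}
 \PP f:=\T f+(-\Delta_v)^\beta f=S,\qquad \T=\partial_t+v\cdot\nabla_x,
\end{equation}
on $\Omega=\R^{1+2d}$, $d\ge1$, Auscher and Niebel \cite{AN} proposed three such scales, the homogeneous \emph{kinetic Sobolev spaces} $\cF^\gamma$, $\cG^\gamma$ and $\cL^\gamma$. Each asks that $f$ have $\gamma$ velocity derivatives in $L^p$, and assumes no regularity of $f$ in $x$. They differ in the space where $\T f$ must lie. This \emph{source space} is built from a velocity Sobolev space $\dot H$, an anisotropic Sobolev space $\dot X$, or an anisotropic Besov space $\dot B$. The main theorem of their paper, \cite[Theorem~7.1]{AN}, states that $\PP$ is an isomorphism onto the source space if
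\begin{equation}\label{eq:old}
 0<\beta\le1,\qquad 0\le\gamma\le2\beta,\qquad \gamma<\mathsf K/p,
\end{equation}
where $\mathsf K=2\beta+(2\beta+2)d$. Three questions remain.
\begin{enumerate}
\item[\textbf{1.}] Is the theorem true for diffusions of every order $\beta>0$?
\item[\textbf{2.}] For which $\gamma$ exactly is it true?
\item[\textbf{3.}] What happens if $t$, $v$ and $x$ carry different integrability exponents?
\end{enumerate}

We answer them together. Let $p,q,r\in(1,\infty)$, build all spaces on $L^q_tL^r_vL^p_x$, and set
\begin{equation}\label{eq:sigma}
 \sigma=\min\Big\{\frac1q,\frac1p,\frac1{p'},\frac1r,\frac1{r'}\Big\},\qquad
 \sigma^*=\min\Big\{\frac1{q'},\frac1p,\frac1{p'},\frac1r,\frac1{r'}\Big\}.
\end{equation}
Our main result, Theorem~\ref{thm:iso}, is the following classification. It holds for all $\beta>0$ and $d\ge1$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
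\text{space}&\text{source space}&\PP\text{ is an isomorphism if and only if}\\\hline
\cF^\gamma&\LH{\gamma-2\beta}&-\sigma<\gamma<2\beta+\sigma^*\\
\cG^\gamma&\LX{\gamma-2\beta}&-\sigma<\gamma\\
\cL^\gamma&\LX{\gamma-2\beta}+L^1_t\dot B^{\gamma-2\beta/q}&-\sigma<\gamma
\end{array}
\]
The spaces are taken modulo polynomials in $(x,v)$. The last condition in \eqref{eq:old} is exactly the one under which this quotient can be removed; see Section~\ref{sec:cons}.

For $p=q=r$ both numbers in \eqref{eq:sigma} equal $\min\{1/p,1/p'\}$. For instance, the range for $\cF^\gamma$ is $-1/2<\gamma<5/2$ when $\beta=1$ and $p=2$. The interval $[0,2\beta]$ is called sharp in \cite{AN}. It is indeed the largest range that serves all $p$ at once, but it can be enlarged for each fixed $p$.

\medskip

For the \textbf{first question}, the obstacle in \cite{AN} is the use of L\'evy measures in the kernel estimates. Integer orders are within reach of that method, and the other orders $\beta>1$ are left open in \cite[Section~3]{AN}. We do not extend those pointwise estimates. We prove a softer one: after localisation in frequency, the fundamental solution is bounded by $e^{-c\tau}$ times a fixed integrable function with a finite moment. This follows from a spectral radius argument in a Banach algebra, and it needs no positivity.

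It also settles the \textbf{third question} on the anisotropic scale. Each dyadic piece of the solution operator is dominated by an average in $(x,v)$ composed with an average along free transport. Both are controlled by Euclidean vector-valued inequalities, applied in one variable at a time.

For the \textbf{second question}, the issue outside $[0,2\beta]$ is the region where the velocity frequency is much smaller than the total frequency. Free transport carries each frequency through this region in a short time. This is the mechanism of velocity averaging, and it yields the margins $\sigma$ and $\sigma^*$. Five examples, one for each entry in the definition of $\sigma$, show that these margins are optimal and that the endpoints fail.

\medskip

Section~\ref{sec:spaces} defines the spaces and states the bounds for the solution operator. The kernel estimate is proved in Section~\ref{sec:kernel}, the bounds in Section~\ref{sec:bounds}, and their optimality in Section~\ref{sec:sharp}. Section~\ref{sec:iso} contains the isomorphism theorem. Section~\ref{sec:frac} solves a second problem from \cite[Section~1]{AN}, recalled in \cite{Ny}: all elements of the inhomogeneous space $\mathcal L^{1,p}_1$ satisfy $|\T|^{1/2}f\in L^p$ if and only if $p<2$. We do not treat the exponents $1$ and $\infty$, other orders of integration, or variable coefficients.

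\medskip

We turn to earlier work. For $\gamma=2\beta$, the $L^p$ estimates go back to Rothschild and Stein \cite{RS} when $\beta=1$. For $\beta<1$ they are due to Chen and Zhang \cite{CZ} and to Huang, Menozzi and Priola \cite{HMP}. Niebel and Zacher \cite{NZ} allow a separate exponent and a weight in time. For $\beta=1$, Dong and Yastrzhembskiy \cite{DY1,DY2} obtain weighted mixed-norm estimates with variable coefficients, in non-divergence and in divergence form; see also Hirao \cite{Hi}. The $L^2$ theory, including $\beta>1$, is due to Auscher, Imbert and Niebel \cite{AIN}. In \cite[Section~10]{AN} the condition $\gamma\in[0,2\beta]$ is avoided by changing the spaces, so that $f$ itself is measured in $\dot X^\gamma$. Transfer of regularity was quantified by Bouchut \cite{Bou}, and recent approaches are \cite{Ni,Au}.

Several of our tools are borrowed. The action of the shear on anisotropic dyadic blocks was exploited by Hao, Wu and Zhang \cite{HWZ} for Schauder estimates. The Wiener algebra appears in the trace estimates of \cite[Section~5]{AN}, and our spectral radius argument is that of Newman \cite{Ne}. The logarithmic cost of dyadic translations goes back to Bourgain \cite{Bg}. The $L^2$ averaging mechanism is that of Golse, Lions, Perthame and Sentis \cite{GLPS}. The exponent $\min\{1/p,1/p'\}$ for velocity averages comes from DiPerna, Lions and Meyer \cite{DLM}, and its optimality for such averages from Lions \cite{Li}. Integration along free transport over a frequency-dependent time, as in Lemma~\ref{lem:transfer}, is a familiar device in that theory; see \cite{AM}.

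\medskip

\noindent\textbf{Notation.} We write $z=(x,v)$, with dual variable $\zeta=(\varphi,\xi)$. Hats, checks, multipliers $m(D)$ and convolutions refer to $z$ unless indicated otherwise. A function has \emph{spectrum in} $C$ if $\hat f$ is supported in $\R\times C$. Implicit constants may depend on the exponents, on $d$ and on the fixed cut-offs. The letter $c$ denotes a positive constant of this kind.

\section{Kinetic spaces and Kolmogorov operators in mixed norms}\label{sec:spaces}

Throughout, $\beta>0$, $p,q,r\in(1,\infty)$ and $E=L^r(\R^d_v;L^p(\R^d_x))$. With this order of integration the shear $U_\tau g(x,v)=g(x-\tau v,v)$ is an isometry of $E$. We put
\[
 (\Gamma f)(t)=U_{-t}f(t),\qquad (e^{-\tau\T}f)(t)=U_\tau f(t-\tau),
\]
so that $\Gamma\T=\partial_t\Gamma$.

\subsection{Function spaces}
Let $\lambda_j=2^{2\beta j}$ and $\delta_j(\varphi,\xi)=(2^{(2\beta+1)j}\varphi,2^j\xi)$. For a function $g$ on $\R^{2d}$ let $g_{[j]}=2^{(2\beta+2)dj}g\circ\delta_j$. Fix non-negative $\theta\in C_c^\infty(\R^{2d}\setminus\{0\})$ and $\psi\in C^\infty_c(\{\frac12<|\xi|<2\})$, radial in each of $\varphi$ and $\xi$, with $\sum_j\theta\circ\delta_{-j}=1$ and $\sum_k\psi(2^{-k}\cdot)=1$ away from the origin. The anisotropic blocks and the velocity blocks are
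\[
 Q_j=\theta(\delta_{-j}D),\qquad V_k=\psi(2^{-k}D_v),\qquad j,k\in\Z .
\]
There is $n_0$ such that $Q_jV_k=0$ for $k>j+n_0$.

For sequences $G=(G_j)_{j\in\Z}$ of functions on $\Omega$ we use three norms:
\begin{gather*}
 \|G\|_{\EE}=\Big\|\Big(\sum_j|G_j|^2\Big)^{1/2}\Big\|_{L^q_tE},\\
 \|G\|_{\EE_1}=\big\|(\lambda_j^{1/q'}G_j)\big\|_{L^1_t\ell^q(E)},\qquad
 \|G\|_{\EE_\infty}=\big\|(\lambda_j^{-1/q}G_j)\big\|_{L^\infty_t\ell^q(E)}.
\end{gather*}
The map $\Gamma$ preserves all three. Shifting the index by $\ell$ preserves the first, and changes the others by a factor at most $2^{2\beta|\ell|}$. The Sobolev and Besov semi-norms are
\[
 \|f\|_{\LH s}=\|(2^{ks}V_kf)\|_\EE,\quad
 \|f\|_{\LX s}=\|(2^{js}Q_jf)\|_\EE,\quad
 \|g\|_{\dot B^s}=\|(2^{js}Q_jg)\|_{\ell^q(E)}.
\]
Thus the norm of $S$ in $L^1_t\dot B^{\gamma-2\beta/q}$ is $\|(2^{j(\gamma-2\beta)}Q_jS)\|_{\EE_1}$, and that of $f$ in $L^\infty_t\dot B^{\gamma-2\beta/q}$ is $\|(2^{j\gamma}Q_jf)\|_{\EE_\infty}$.

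Let $\cN\subset\cS'(\Omega)$ consist of the polynomials in $z$ with coefficients in $\cS'(\R_t)$. These are the distributions killed by every $Q_j$, and $\T\cN\subset\cN$. \emph{All spaces below are subspaces of $\cS'(\Omega)/\cN$.} The spaces built on $\dot X$ and $\dot B$ are defined by finiteness of the norm. For $s<d/r$, the space $\LH s$ consists of those $S$ with finite semi-norm that satisfy $S=\sum_kV_kS$. This series converges in $\cS'(\Omega)$ by Bernstein's inequality in $v$. Following \cite{AN}, we set
\[
 \dot Z^\gamma=\LX{\gamma-2\beta}+L^1_t\dot B^{\gamma-2\beta/q},\qquad
 \dot Y^\gamma=\LX\gamma\cap C_0(\R;\dot B^{\gamma-2\beta/q}).
\]
The three \emph{source spaces} are $\LH{\gamma-2\beta}$, $\LX{\gamma-2\beta}$ and $\dot Z^\gamma$. The kinetic spaces are
\begin{align*}
 \cF^\gamma&=\{f\,;\ \|f\|_{\LH\gamma}<\infty,\ \T f\in\LH{\gamma-2\beta}\}\qquad(\gamma<2\beta+d/r),\\
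 \cG^\gamma&=\{f\,;\ \|f\|_{\LH\gamma}<\infty,\ \T f\in\LX{\gamma-2\beta}\},\\
 \cL^\gamma&=\{f\,;\ \|f\|_{\LH\gamma}<\infty,\ \T f\in\dot Z^\gamma\},
\end{align*}
each with the sum of the two semi-norms. For $p=q=r$ these are the semi-norms of \cite{AN}. Since $\sigma^*\le d/r$, the restriction in the first line does not cut into the range of our theorem.

One class contains all the spaces we need. Put $\|F\|_W=\sup_{s\in\R}\int_s^{s+1}\|F(t)\|_{L^\infty_z}\dd t$ and
\[
 \cB=\{f\in\cS'(\Omega)/\cN\,;\ \|Q_jf\|_W=O(2^{N|j|})\text{ for some }N>0\}.
\]
A series $\sum f_j$, with $f_j$ having spectrum in $\delta_j(\supp\theta)$ and $\|f_j\|_W=O(2^{N|j|})$, defines an element of $\cB$. As usual, one subtracts Taylor polynomials in $z$ from the terms with $j<0$ \cite{Pe}. Let
\[
 \gamma_0=\frac{2\beta}q+\frac dr+\frac{(2\beta+1)d}p,
\]
which equals $\mathsf K/p$ when $p=q=r$. H\"older's inequality gives $\|Q_jg\|_\infty\lesssim2^{j(\gamma_0-2\beta/q)}\|Q_jg\|_E$ and $\|Q_jV_kg\|_\infty\lesssim2^{j(2\beta+1)d/p+kd/r}\|V_kg\|_E$. Hence
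\begin{equation}\label{eq:bern}
 \|Q_jf\|_W\lesssim
 \begin{cases}
 2^{j(\gamma_0-\gamma)}\|f\|&\text{in }L^1_t\dot B^{\gamma-2\beta/q}\text{ and in }\dot Y^\gamma,\\
 2^{j(\gamma_0-\gamma+2\beta/q')}\|f\|&\text{in }\LX{\gamma-2\beta}\text{ and in }\LH{\gamma-2\beta},
 \end{cases}
\end{equation}
so these spaces lie in $\cB$. For the kinetic spaces this is proved in Lemma~\ref{lem:transfer}.

Let $\cS_K$ be the set of $S$ with $\hat S\in C_c^\infty(\R\times\{\varphi\ne0,\ \xi\ne0\})$. It is dense in $L^q_tE$ and in $L^1_tE$, because $1<p,r<\infty$. It is therefore dense in the source spaces: truncate the Littlewood--Paley series, approximate each remaining block, and apply a smooth frequency cut-off.

\subsection{The Kolmogorov operators}
The solution semigroup of \eqref{eq:kol} and the forward Kolmogorov operator are
\[
 R_\tau=e^{-\Phi_\tau}(D)\,U_\tau,\qquad
 \Phi_\tau(\zeta)=\int_0^\tau|\xi+s\varphi|^{2\beta}\dd s,\qquad
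 \cK S(t)=\int_0^\infty R_\tau S(t-\tau)\dd\tau .
\]
Let $\zeta_t=(\varphi,\xi-t\varphi)$, so that $\widehat{\Gamma f}(t,\zeta)=\hat f(t,\zeta_t)$. For $S\in\cS_K$ we have
\begin{equation}\label{eq:fourier}
 \widehat{\Gamma\cK S}(t,\zeta)=\int_{-\infty}^te^{-\Phi_{t-s}(\zeta_t)}\,\widehat{\Gamma S}(s,\zeta)\dd s,
 \qquad \Phi_{t-s}(\zeta_t)=\int_s^t|\xi-\tau\varphi|^{2\beta}\dd\tau.
\end{equation}
Differentiating in $t$ shows that $\PP\cK S=S$.

The reflection $Jf(t,x,v)=f(-t,-x,v)$ preserves all our norms and changes the sign of $\T$. By \eqref{eq:fourier}, $J\cK J$ is the adjoint of $\cK$, that is, the backward Kolmogorov operator. All results thus have backward versions, which we do not state separately.

\begin{thm}[Bounds for the Kolmogorov operator]\label{thm:bounds}
Let $\beta>0$, $\gamma\in\R$ and $p,q,r\in(1,\infty)$. Consider the following inequalities for all $S\in\cS_K$.
\begin{enumerate}
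\item $\|\cK S\|_{\dot Y^\gamma}\lesssim\|S\|_{\dot Z^\gamma}$ always holds.
\item $\|\cK S\|_{\LH\gamma}\lesssim\|S\|_{\dot Z^\gamma}$ holds if and only if $\gamma>-\sigma$. The same is true with $\LX{\gamma-2\beta}$ in place of $\dot Z^\gamma$.
\item $\|\cK S\|_{\dot Y^\gamma}\lesssim\|S\|_{\LH{\gamma-2\beta}}$ holds if and only if $\gamma<2\beta+\sigma^*$.
\item $\|\cK S\|_{\LH\gamma}\lesssim\|S\|_{\LH{\gamma-2\beta}}$ holds if and only if $-\sigma<\gamma<2\beta+\sigma^*$.
\end{enumerate}
Each valid inequality holds on the whole source space, with $\cK$ defined by \eqref{eq:blocks}.
\end{thm}

\section{Frequency-localised kernel estimates}\label{sec:kernel}

Let $\kk_\tau$ be the inverse Fourier transform of $\theta e^{-\Phi_\tau}$. Since $\Phi_\tau\circ\delta_j=\Phi_{\lambda_j\tau}$,
\begin{equation}\label{eq:QR}
 Q_jR_\tau g=(\kk_{\lambda_j\tau})_{[j]}*U_\tau g .
\end{equation}
Put $\omega(x,v)=(1+|x|)^{-d-1}(1+|v|)^{-d-1}$.

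\begin{prop}\label{prop:kernel}
There are $c_0>0$ and a function $h\ge0$ with $\int(1+|z|)^\beta h(z)\dd z<\infty$ such that
\[
 |\kk_\tau|\le e^{-2c_0\tau}\,\omega*h\qquad\text{for all }\tau\ge0 .
\]
\end{prop}

\subsection{A weighted Wiener algebra}
Let $A$ be the space of functions $u$ on $\R^{2d}$ with
\[
 \|u\|_A=\int(1+|z|)^\beta|\check u(z)|\dd z<\infty .
\]
It is a Banach algebra under pointwise multiplication, $\|u\|_\infty\le\|u\|_A$, and $C_c^\infty$ is dense in it. For $u$ supported in a fixed compact set, $\|u\|_A\lesssim\|u\|_{C^N}$ if $N>2d+\beta$. For an invertible matrix $M$,
\begin{equation}\label{eq:linear}
 \|u\circ M\|_A\le\max\{1,\|M\|\}^\beta\|u\|_A .
\end{equation}

\begin{lem}\label{lem:local}
Let $\eta\in C_c^\infty(\R^{2d})$. The map $s\mapsto\eta\,|\xi+s\varphi|^{2\beta}$ is continuous from $[0,\infty)$ to $A$, with norm $O((1+s)^{2\beta})$. The map $(y,\tau)\mapsto\eta e^{y\Phi_\tau}$ is $C^1$ from $\R\times[0,\infty)$ to $A$.
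\end{lem}

\begin{proof}
For $\zeta\in\supp\eta$ and $s\ge0$, the points $(\xi+s\varphi)/(1+s)$ stay in a fixed ball of $\R^d$. On that ball $|\cdot|^{2\beta}$ agrees with
\[
 \hat b=\sum_{k\le k_0}2^{2\beta k}\,(|\cdot|^{2\beta}\psi)(2^{-k}\cdot)
\]
if $k_0$ is large. The $k$-th term contributes $O(2^{\beta k})$ to $\int(1+|w|)^\beta|b(w)|\dd w$, so this integral is finite. The inverse Fourier transform of $\eta\,|\xi+s\varphi|^{2\beta}$ is
\[
 (1+s)^{2\beta}\int_{\R^d}b(w)\,\check\eta\Big(z-\frac{(sw,w)}{1+s}\Big)\dd w .
\]
Minkowski's inequality and dominated convergence give the first assertion. Now take $\tilde\eta\in C_c^\infty$ equal to $1$ on $\supp\eta$. Then $\tau\mapsto\tilde\eta\Phi_\tau$ is $C^1$ with values in $A$, and $\eta e^{y\Phi_\tau}=\sum_n\eta\,(y\tilde\eta\Phi_\tau)^n/n!$.
\end{proof}

\begin{lem}\label{lem:radius}
If $\eta\in C_c^\infty(\R^{2d}\setminus\{0\})$, then $\|\eta e^{-s\Phi_1}\|_A\lesssim e^{-cs}$ for $s\ge0$.
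\end{lem}

\begin{proof}
Take $\tilde\eta\in C_c^\infty(\R^{2d}\setminus\{0\})$ with values in $[0,1]$ and equal to $1$ on $\supp\eta$. Let $u=\tilde\eta e^{-\Phi_1}\in A$. As $\Phi_1$ is continuous and positive away from $0$, there is $\eps>0$ such that $\rho=\|u\|_\infty+\eps$ satisfies $\rho+\eps<1$.

Write $u=u_1+u_2$ with $u_1\in C_c^\infty$ and $\|u_2\|_A\le\eps$. Then $\|u_1\|_\infty\le\rho$, so $\|u_1^m\|_A\lesssim\|u_1^m\|_{C^N}\lesssim m^N\rho^m$ for $m\ge1$. The binomial formula gives $\|u^n\|_A\lesssim n^N(\rho+\eps)^n$ for $n\ge1$. Finally, $\eta e^{-s\Phi_1}=\eta e^{-(s-n)\Phi_1}u^n$ with $n=\lfloor s\rfloor$, and the first factor is bounded in $A$ by Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Let $\tau\ge1$ and $M_\tau\zeta=(\tau\varphi,\xi)$. Then $\Phi_\tau=\tau\,\Phi_1\circ M_\tau$, and $|M_\tau\zeta|\ge c$ on $\supp\theta$. Take an \emph{isotropic} dyadic partition of unity $\sum_k\eta(2^{-k}\cdot)=1$ on $\R^{2d}\setminus\{0\}$. Since $\Phi_1$ is homogeneous of degree $2\beta$ in the usual sense,
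\[
 \theta e^{-\Phi_\tau}=\theta\sum_{k\ge k_1}\big(\eta e^{-\tau\lambda_k\Phi_1}\big)\circ(2^{-k}M_\tau),
\]
with $k_1$ independent of $\tau$. By Lemma~\ref{lem:radius} and \eqref{eq:linear},
\[
 \|\theta e^{-\Phi_\tau}\|_A\lesssim\tau^\beta\sum_{k\ge k_1}e^{-c\tau\lambda_k}\lesssim e^{-4c_0\tau}
\]
for some $c_0>0$. The final bound holds for $\tau\le1$ as well, by Lemma~\ref{lem:local}.

Differentiation in $\tau$ multiplies $\theta e^{-\Phi_\tau}$ by $-|\xi+\tau\varphi|^{2\beta}$. The same lemma therefore gives $\|\partial_\tau(\theta e^{-\Phi_\tau})\|_A\lesssim e^{-3c_0\tau}$. Thus $h_0=\int_0^\infty e^{2c_0s}|\partial_s\kk_s|\dd s$ is integrable against $(1+|z|)^\beta$, and
\[
 |\kk_\tau|\le\int_\tau^\infty|\partial_s\kk_s|\dd s\le e^{-2c_0\tau}h_0\qquad\text{a.e.}
\]
Since $\hat\kk_\tau$ is supported in $\supp\theta$, convolution with a fixed Schwartz function reproduces $\kk_\tau$. That function is bounded by $C\omega$, and we take $h=Ch_0$.
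\end{proof}

\subsection{The operators on $\cB$}
The shear $\zeta\mapsto(\varphi,\xi+\tau\varphi)$ changes Euclidean lengths by a factor at most $1+\tau$. After rescaling to $j=0$, this gives a constant $C$ such that, with $\Lambda_\ell=\max\{2^{|\ell|}/C-1,0\}$,
\begin{equation}\label{eq:support}
 Q_jU_\tau Q_{j+\ell}=0\quad(\ell\in\Z),\qquad Q_jU_\tau V_{j+\ell}=0\quad(\ell\ge0),
 \qquad\text{if }0\le\lambda_j\tau<\Lambda_\ell .
\end{equation}
The same holds with $R_\tau$ in place of $U_\tau$.

If $m\in A$ has compact support away from $0$ and $f\in\cB$, then $m(D)f:=\sum_l\check m*Q_lf$ is a finite sum. For $f,S\in\cB$ we define $(-\Delta_v)^\beta f$ and $\cK S$ as the sums of the blocks
\begin{equation}\label{eq:blocks}
 Q_j(-\Delta_v)^\beta f=\big(|\xi|^{2\beta}\,\theta\circ\delta_{-j}\big)(D)f,\qquad
 Q_j\cK S=\int_0^\infty(\kk_{\lambda_j\tau})_{[j]}*e^{-\tau\T}S\dd\tau .
\end{equation}
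By Proposition~\ref{prop:kernel} and \eqref{eq:support},
\begin{equation}\label{eq:Wdecay}
 \|(\kk_{\lambda_j\tau})_{[j]}*e^{-\tau\T}S\|_W\le C_S\,2^{N|j|}(1+\lambda_j\tau)^Ne^{-2c_0\lambda_j\tau}.
\end{equation}
Hence both operators map $\cB$ to $\cB$. They agree with the earlier definitions on $\cS_K$.

\section{Proof of the mixed-norm estimates}\label{sec:bounds}

We prove the positive assertions of Theorem~\ref{thm:bounds}. For $\Lambda\ge0$ and $n\in\Z$, define operators acting on the $j$-th entry of a sequence by
\[
 \bA_j=\int_0^\infty\lambda_je^{-c_0\lambda_j\tau}e^{-\tau\T}\dd\tau,\qquad
 \bK^\Lambda_jF(t)=\lambda_j\int_{\Lambda/\lambda_j}^\infty Q_jR_\tau F(t-\tau)\dd\tau,\qquad
 \bV^n_j=V_{j-n}.
\]
By Lemma~\ref{lem:vv}, the operators $\bV^n$ are uniformly bounded on $\EE$. Put $w_j(t)=\lambda_je^{-c_0\lambda_j|t|}$.

\subsection{Domination by averages}
Suppose that $|t|^{1/q}|\nu(t)|\lesssim\min\{|t|^\eps,|t|^{-\eps}\}$ for some $\eps>0$. Schur's test from $\ell^q$ to $L^q(\mathrm dt/|t|)$ gives
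\begin{equation}\label{eq:schur}
 \Big\|\sum_j\lambda_j^{1/q}|\nu(\lambda_j\cdot)|\,b_j\Big\|_{L^q(\R)}\lesssim\|b\|_{\ell^q}.
\end{equation}

\begin{prop}\label{prop:dom}
The operators $\bA$ and $e^{c_0\Lambda}\bK^\Lambda$ are bounded from $\EE+\EE_1$ to $\EE\cap\EE_\infty$, uniformly in $\Lambda$.
\end{prop}

\begin{proof}
By \eqref{eq:QR} and Proposition~\ref{prop:kernel},
\[
 |\bK_j^\Lambda F|\le e^{-c_0\Lambda}(\omega*h)_{[j]}*\bA_j|F| .
\]
The convolutions in $z$ are bounded on $\EE$ by Lemma~\ref{lem:vv}(i), and on $\EE_\infty$ by Young's inequality. It remains to treat $\bA$. After conjugation by $\Gamma$, it is dominated by $G\mapsto(w_j*_t|G_j|)$.

The bound $\EE\to\EE$ is Lemma~\ref{lem:vv}(iii). The bound $\EE_1\to\EE_\infty$ follows from $w_j\le\lambda_j$ and Minkowski's inequality. For $\EE_1\to\EE$, we use $\ell^1\subset\ell^2$, Minkowski's inequality and \eqref{eq:schur}:
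\[
 \|\bA G\|_\EE\le\int\Big\|\sum_jw_j(\cdot-s)\|G_j(s)\|_E\Big\|_{L^q}\dd s\lesssim\|G\|_{\EE_1}.
\]
For $\EE\to\EE_\infty$, let $g(s)=\sup_j\|G_j(s)\|_E$, so that $\|g\|_{L^q}\le\|G\|_\EE$. Then
\[
 \lambda_j^{-1/q}\|\bA_jG_j(t)\|_E\le\int\lambda_j^{1/q'}e^{-c_0\lambda_j|t-s|}g(s)\dd s,
\]
and we apply the adjoint of \eqref{eq:schur} with $q'$ in place of $q$.
\end{proof}

\subsection{Velocity averaging at all scales}

\begin{prop}\label{prop:avg}
Let $n\ge0$ and $\Lambda\ge0$.
\begin{enumerate}
\item If $0<a<\sigma$, then $\|\bV^n\bK^\Lambda\|_{\EE+\EE_1\to\EE}\lesssim2^{-an}e^{-c\Lambda}$.
\item If $0<a<\sigma^*$, then $\|\bK^0\bV^n\|_{\EE\to\EE\cap\EE_\infty}\lesssim2^{-an}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:dom} we may assume that $n$ is large.

\smallskip\noindent\textbf{Step 1: kernels in time.}
Conjugate by $\Gamma$ and take the Fourier transform in $z$. For fixed $\zeta$, each entry becomes an integral operator in time. We claim that the kernels $N_j(t,s,\zeta)$ of $\bK^0\bV^n$, and those of the adjoint of $\bV^n\bK^\Lambda$, satisfy
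\begin{equation}\label{eq:N}
 |N_j(t,s,\zeta)|\lesssim w_j(t-s),\qquad \int|N_j(t,s,\zeta)|\dd s\lesssim2^{-n}.
\end{equation}
By scaling, let $j=0$. By \eqref{eq:fourier}, the kernel of $\bK_0^\Lambda$ is $1_{t-s>\Lambda}\,(\theta e^{-\Phi_{t-s}})(\zeta_t)$. It is $O(e^{-2c_0|t-s|})$ by Proposition~\ref{prop:kernel}, and it vanishes unless $|\zeta_t|\ge c$. This gives the first bound.

Composing with $V_{-n}$ on the left imposes $|\xi-t\varphi|\le2^{1-n}$. Then $|\varphi|\gtrsim1$, and $t$ lies in an interval of length $O(2^{-n})$. This proves the second bound for the adjoint.

Composing on the right imposes $|\xi-s\varphi|\le2^{1-n}$. Then $c\le|\zeta_t|\le2^{1-n}+(1+|t-s|)|\varphi|$. Hence $\varphi\ne0$ and the kernel is $O((1+|t-s|)^{-1})=O(|\varphi|)$. Since $s$ lies in an interval of length at most $2^{2-n}/|\varphi|$, the claim follows.

\smallskip\noindent\textbf{Step 2: the case $p=r=2$.}
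Let $\bN$ satisfy \eqref{eq:N}, let $2\le q<\infty$, and put $g_j(s)=\|G_j(s)\|_{L^2}^2$. The Cauchy--Schwarz inequality in $s$ and Plancherel's theorem give
\[
 \|\bN_jG_j(t)\|_{L^2}^2\lesssim2^{-n}(w_j*g_j)(t).
\]
For $u\ge0$ we have $\int\sum_j(w_j*g_j)\,u\lesssim\int(\sum_jg_j)\,\mathcal Mu$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. It is bounded on $L^{(q/2)'}$, so $\|\bN G\|_\EE\lesssim2^{-n/2}\|G\|_\EE$. Moreover,
\[
 \lambda_j^{-2/q}\|w_j*g_j\|_\infty\lesssim\|g_j\|_{q/2},\qquad
 \sum_j\|g_j\|_{q/2}^{q/2}\le\Big\|\sum_jg_j\Big\|_{q/2}^{q/2},
\]
so $\|\bN G\|_{\EE_\infty}\lesssim2^{-n/2}\|G\|_\EE$ too.

Thus the norm in (ii) is $O(2^{-n/2})$ when $q\ge2$. The spaces $\EE$ and $\EE_1$ with exponent $q$ pair with $\EE$ and $\EE_\infty$ with exponent $q'$. By duality, the norm in (i) is $O(2^{-n/2})$ when $1<q\le2$, uniformly in $\Lambda$.

\smallskip\noindent\textbf{Step 3: interpolation.}
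If $0<a<\sigma$, then $1/q\in(a,1)$ and $1/p,1/r\in(a,1-a)$. We can therefore write
\[
 \Big(\frac1q,\frac1r,\frac1p\Big)=2a\Big(\frac1{q_0},\frac12,\frac12\Big)+(1-2a)\Big(\frac1{q_1},\frac1{r_1},\frac1{p_1}\Big)
\]
with $q_0\in(1,2]$ and $p_1,q_1,r_1\in(1,\infty)$. If $0<a<\sigma^*$, then $1/q<1-a$, and the same is possible with $q_0\in[2,\infty)$.

The space $\EE_\infty$ is a mixed-norm Lebesgue space for the measure $\lambda_j^{-1}$ on $\Z$. So is $\EE_1$, after multiplying $G_j$ by $\lambda_j$. We apply the Riesz--Thorin theorem for mixed norms \cite{BP} to each pair of domain and target. Interpolating Step~2 with Proposition~\ref{prop:dom} gives (i), with $c=(1-2a)c_0$, and (ii).
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:bounds}, sufficiency]
Let $s=\gamma-2\beta$, $f=\cK S$ and $F_j=2^{j\gamma}Q_jf$.

(i) Put $G_j=2^{js}Q_jS$. By \eqref{eq:support},
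\begin{equation}\label{eq:sum1}
 F_j=\sum_{\ell\in\Z}2^{-\ell s}\,\bK_j^{\Lambda_\ell}G_{j+\ell}.
\end{equation}
The factor $e^{-c\Lambda_\ell}$ decays faster than any power of $2^{-|\ell|}$. Proposition~\ref{prop:dom} thus gives $\|F\|_{\EE\cap\EE_\infty}\lesssim\|S\|_{\dot Z^\gamma}$. If $S\in\cS_K$, each $Q_jf$ lies in $C_0(\R;E)$ and this bound holds for every $\gamma$. Hence $f\in C_0(\R;\dot B^{\gamma-2\beta/q})$. Density gives the same for general $S$, here and in (iii).

(ii) We have $2^{k\gamma}V_kf=\sum_{n\ge-n_0}2^{-n\gamma}V_kF_{k+n}$, so
\begin{equation}\label{eq:sum2}
 \|f\|_{\LH\gamma}\le\sum_{n\ge-n_0}2^{-n\gamma}\|\bV^nF\|_\EE .
\end{equation}
By \eqref{eq:sum1} and Proposition~\ref{prop:avg}(i), $\|\bV^nF\|_\EE\lesssim2^{-an}\|S\|_{\dot Z^\gamma}$ for each $a\in(0,\sigma)$. If $\gamma>-\sigma$, we choose $a>-\gamma$ and sum.

(iii) Let $s<\sigma^*$ and put $G_k=2^{ks}V_kS$. Then
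\[
 F_j=\sum_{n\in\Z}2^{ns}\,\bK_j^0G_{j-n}.
\]
The interchange of sum and integral is justified as in \eqref{eq:Wdecay}, because $\sum_k\|Q_lV_kS\|_W=O(2^{N|l|})$ for $s<d/r$. For $n\le0$, \eqref{eq:support} lets us replace $\bK^0$ by $\bK^{\Lambda_n}$, and Proposition~\ref{prop:dom} applies. For $n\ge1$, write $G_{j-n}=\sum_{|i|\le1}V_{j-n-i}G_{j-n}$ and use Proposition~\ref{prop:avg}(ii) with $a>s$. The $n$-th term is $O(2^{n(s-a)}\|G\|_\EE)$ in $\EE\cap\EE_\infty$, which is summable.

(iv) If $\gamma>0$, then \eqref{eq:sum2} gives $\|f\|_{\LH\gamma}\lesssim\|f\|_{\LX\gamma}$, and we use (iii). If $\gamma\le0$, then $s<0$. With $G$ as in (iii) we have $2^{js}Q_jS=\sum_{n\ge-n_0}2^{ns}Q_jG_{j-n}$. Lemma~\ref{lem:vv}(i) gives $\|S\|_{\LX s}\lesssim\|S\|_{\LH s}$, and we use (ii).
\end{proof}

\section{Necessity of the conditions on $\gamma$}\label{sec:sharp}

The obstruction is already present for free transport at unit frequency. Let $I=(0,\frac12)$ and $O=\{|\varphi-e_1|<\frac12,\ |\xi|<3\}$.

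\begin{lem}\label{lem:free}
Let $a>0$. If $\|1_I(t)U_tg\|_{\LH{-a}}\lesssim\|g\|_E$ whenever $\hat g\in C_c^\infty(O)$, then $a<\sigma$.
\end{lem}

\begin{proof}
\textbf{Step 1: reduction to one variable.}
Let $\psi_1(s)=\psi(se_1)$. For a function $G$ of $u\in\R$ put
\[
 \Sigma G=\Big(\sum_k|2^{-ka}\psi_1(2^{-k}D_u)G|^2\Big)^{1/2}.
\]
We claim that, for finite families with $\hat G_m\in C_c^\infty(-2,2)$,
\begin{equation}\label{eq:1d}
 \big\|\big(\Sigma(e^{-itu}G_m)\big)_m\big\|_{L^q_t(I;L^r_u\ell^p)}\lesssim\|(G_m)_m\|_{L^r_u\ell^p}.
\end{equation}
Write $v=(u,v')$ and apply the hypothesis to
\[
 g_\eps(x,v)=e^{ix_1}b(\eps v')\sum_mb_m(\eps^2x)G_m(u).
\]
Here $b\ne0$ and the $b_m$ have Fourier transforms in $C_c^\infty$, and the factor $b$ is absent if $d=1$. For small $\eps$ the spectrum lies in $O$.

Change variables to $y=\eps^2x$ and $w=\eps v'$, which multiplies both sides by the same factor. In these variables $e^{-ix_1}U_tg_\eps$ converges boundedly and locally uniformly to $b(w)\sum_mb_m(y)e^{-itu}G_m(u)$. Hence $e^{-ix_1}V_kU_tg_\eps$ converges pointwise to $\psi_1(2^{-k}D_u)$ applied to this limit. Fatou's lemma gives
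\[
 \Big\|\Sigma\Big(e^{-itu}\sum_mb_m(y)G_m\Big)\Big\|_{L^q_t(I;L^r_uL^p_y)}\lesssim\Big\|\sum_mb_m(y)G_m(u)\Big\|_{L^r_uL^p_y}.
\]
By Fatou's lemma again, this extends to all $b_m\in L^p$. Indicators of disjoint sets of measure one give \eqref{eq:1d}.

\smallskip\noindent\textbf{Step 2: concentration in velocity.}
Let $\hat G\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. For $t\in I$ and $k\le-2$ we have $\psi_1(2^{-k}D_u)(e^{-itu}G)=2^k\check\psi_1(2^ku)$, and $\check\psi_1(0)>0$. Taking $2^k$ comparable to a small multiple of $(1+|u|)^{-1}$, we find
\[
 \Sigma(e^{-itu}G)(u)\gtrsim(1+|u|)^{a-1}.
\]
With the single function $G$, \eqref{eq:1d} forces $a<1/r'$.

Next take $G_m=G(\cdot-m)$, $1\le m\le N$. The right side of \eqref{eq:1d} is $O(N^{1/r})$. The part $0\le u\le N/2$ of the left side is at least $cN^{1/r}(\sum_{1\le m\le N/2}m^{(a-1)p})^{1/p}$. Letting $N\to\infty$ gives $a<1/p'$.

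\smallskip\noindent\textbf{Step 3: focusing in time.}
Take $G_m(u)=e^{it_mu}h_m(\eps u)$ with $t_m\in\bar I$ and $\hat h_m\in C_c^\infty$. Rescale $u$ and let $\eps\to0$. Since $\sum_k2^{-2ka}\psi_1(2^{-k}s)^2\gtrsim|s|^{-2a}$ for $s\ne0$, Fatou's lemma yields
\[
 \big\|(|t-t_m|^{-a}h_m)_m\big\|_{L^q_t(I;L^r_u\ell^p)}\lesssim\|(h_m)_m\|_{L^r_u\ell^p}.
\]
This extends to all $h_m\in L^r$. A single term with $t_1=0$ forces $a<1/q$.

Now let $t_m=m/(2N)$, $1\le m\le N$. The choices $h_m=1_{[0,1]}$ and $h_m=1_{[m,m+1]}$ give
\[
 \Big\|\Big(\frac1N\sum_{m=1}^N|t-t_m|^{-a\rho}\Big)^{1/\rho}\Big\|_{L^q(I)}\lesssim1
\]
for $\rho=p$ and for $\rho=r$, respectively. If $a\rho\ge1$, these Riemann sums tend to infinity at every $t\in I$. Hence $a<1/p$ and $a<1/r$.
\end{proof}

The compact set $\{\zeta_t\,;\ \zeta\in\bar O,\ -9\le t\le-8\}$ lies in $\{|\varphi|\ge\frac12,\ |\xi|\ge1\}$. Fix a bounded open neighbourhood $O'$ of it whose closure lies in $\{\varphi\ne0,\ \xi\ne0\}$.

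\begin{lem}\label{lem:reduce}
Let $a>0$. If
\begin{equation}\label{eq:test}
 \|\cK S\|_{\LH{-a}}\lesssim\|S\|_{L^q_tE}
\end{equation}
for all $S\in\cS_K$ with spectrum in $O'$, then $a<\sigma$.
\end{lem}

\begin{proof}
On functions with spectrum in $O'$, each $V_k\cK$ is bounded on $L^q_tE$, by Theorem~\ref{thm:bounds}(ii) with $\gamma=1$. By approximation and Fatou's lemma, \eqref{eq:test} holds for all $S\in L^q_tE$ with spectrum in a compact subset of $O'$.

Given $\hat g\in C_c^\infty(O)$, take $S(t)=\chi(t)R_{t+9}U_{-9}g$, where $\chi\in C_c^\infty(-9,-8)$ has integral $1$. Lemma~\ref{lem:local} gives $\|S\|_{L^q_tE}\lesssim\|g\|_E$. For $t\in I$ the semigroup law gives
\[
 \cK S(t)=R_{t+9}U_{-9}g=e^{-\Phi_{t+9}}(D)U_tg .
\]
Hence $U_tg=(\eta e^{\Phi_{t+9}})(D)\cK S(t)$ for a fixed $\eta\in C_c^\infty$. By Lemma~\ref{lem:local}, this multiplier is convolution with a function whose $L^1$ norm is bounded for $t\in I$. It commutes with the $V_k$, so the hypothesis of Lemma~\ref{lem:free} holds.
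\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}, necessity]
For $S$ with spectrum in $O'$, each source norm is at most $C\|S\|_{L^q_tE}$. If $\gamma<0$, the inequalities in (ii) and (iv) therefore imply \eqref{eq:test} with $a=-\gamma$. So $\gamma>-\sigma$.

Assume now the inequality in (iii) or (iv), with $s=\gamma-2\beta>0$. Let $S,S'\in\cS_K$, where $S'$ has spectrum in $O'$. Only a fixed finite set of blocks $Q_j$ or $V_k$ meets the spectrum of $JS'$. Therefore
\[
 |\langle S,J\cK S'\rangle|=|\langle\cK S,JS'\rangle|\lesssim\|S\|_{\LH s}\|S'\|_{L^{q'}_tE'}.
\]
Insert $S=\sum_k2^{-ks}V_kG_k$, where $G$ is a finite sequence in $\cS_K$. Lemma~\ref{lem:vv}(ii) gives $\|S\|_{\LH s}\lesssim\|G\|_\EE$. Taking the supremum over $G$, we obtain \eqref{eq:test} for $S'$, with $a=s$ and the exponents $(p',q',r')$. For these exponents $\sigma$ becomes $\sigma^*$. So $s<\sigma^*$.
\end{proof}

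\section{Isomorphism property in the exact range}\label{sec:iso}

By an isomorphism we mean a bijection with $\|\PP f\|\simeq\|f\|$. The term $(-\Delta_v)^\beta f$ is defined by \eqref{eq:blocks}, which is legitimate by Lemma~\ref{lem:transfer}.

\begin{thm}[Isomorphism]\label{thm:iso}
Let $d\ge1$, $\beta>0$, $\gamma\in\R$ and $p,q,r\in(1,\infty)$. The operator $\PP=\partial_t+v\cdot\nabla_x+(-\Delta_v)^\beta$ is bounded and injective from each kinetic space to its source space. It is an isomorphism
\begin{itemize}
\item from $\cL^\gamma$ onto $\dot Z^\gamma$ if and only if $\gamma>-\sigma$;
\item from $\cG^\gamma$ onto $\LX{\gamma-2\beta}$ if and only if $\gamma>-\sigma$;
\item from $\cF^\gamma$ onto $\LH{\gamma-2\beta}$ if and only if $-\sigma<\gamma<2\beta+\sigma^*$.
\end{itemize}
In these cases its inverse is $\cK$, and the kinetic space embeds continuously in $\dot Y^\gamma$.
\end{thm}

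We have defined $\cF^\gamma$ only for $\gamma<2\beta+d/r$. For larger $\gamma$, Theorem~\ref{thm:bounds}(iv) shows that the estimate for $\cK$ fails already on $\cS_K$. The proof of Theorem~\ref{thm:iso} needs two more lemmas.

\subsection{Transfer of regularity}

\begin{lem}\label{lem:transfer}
Let $\gamma\in\R$. If $\|f\|_{\LH\gamma}<\infty$ and $\T f\in\cB$, then $f\in\cB$. Moreover, $\|f\|_{\LX\gamma}\lesssim\|f\|_{\cL^\gamma}$ for $f\in\cL^\gamma$.
\end{lem}

\begin{proof}
We show that, for a fixed integer $m$,
\begin{equation}\label{eq:transfer}
 |Q_jf|\lesssim\sum_{|i|\le m}\omega_{[j]}*\Big(|V_{j+i}f|+\bA_j|V_{j+i}f|+\lambda_j^{-1}\bA_j|Q_{j+i}\T f|\Big).
\end{equation}
By scaling, let $j=0$. Split $\theta=\theta_1+\theta_2$ with $\theta_1\in C_c^\infty(\{\xi\ne0\})$ and $\theta_2\in C_c^\infty(\{\varphi\ne0\})$. For large $m$ we have $\theta_1(D)f=\theta_1(D)\sum_{|i|\le m}V_if$, which gives the first term.

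Choose $\tau_0>0$ such that $|\xi+\tau\varphi|\ge1$ on $\supp\theta_2$ for $\tau\ge\tau_0$. Every tempered distribution satisfies
\[
 \theta_2(D)f=\theta_2(D)e^{-\tau\T}f+\int_0^\tau\theta_2(D)e^{-s\T}\T f\dd s .
\]
Let $\tau\in[\tau_0,2\tau_0]$ and let $m$ be large. On the right we may replace $f$ by $\sum_{|i|\le m}V_if$ in the first term, and $\T f$ by $\sum_{|i|\le m}Q_i\T f$ in the second. Taking absolute values and averaging over $\tau$ proves \eqref{eq:transfer}.

Each $\bA_j$ is bounded on $L^q_tE$ and on $W$, uniformly in $j$. Convolution with $\omega_{[j]}$ maps $E$ to $L^\infty$ with norm $O(2^{N|j|})$. Hence $f\in\cB$. For the last assertion, multiply \eqref{eq:transfer} by $2^{j\gamma}$ and apply Lemma~\ref{lem:vv}(i) and Proposition~\ref{prop:dom}.
\end{proof}

\subsection{Injectivity}

\begin{lem}\label{lem:unique}
If $f\in\cB$ and $\T f\in\cB$, then $f=\cK\PP f$.
\end{lem}

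\begin{proof}
By scaling it suffices to compare the blocks $Q_0$. Let $F(\tau)=\kk_\tau*e^{-\tau\T}f$, so that $F(0)=Q_0f$. Take $\tilde\theta\in C_c^\infty(\R^{2d}\setminus\{0\})$ equal to $1$ near $\supp\theta$. The map $\tau\mapsto\tilde\theta(D)e^{-\tau\T}f$ is $C^1$ with values in $\cS'(\Omega)$. Both it and its derivative are locally bounded in $W$, by \eqref{eq:support}. The map $\tau\mapsto\kk_\tau$ is $C^1$ with values in $L^1$, by Lemma~\ref{lem:local}. So the product rule applies to $F$.

We have $\partial_\tau\hat\kk_\tau=-|\xi+\tau\varphi|^{2\beta}\hat\kk_\tau$, and moving the factor $|\xi+\tau\varphi|^{2\beta}$ across $U_\tau$ turns it into $|\xi|^{2\beta}$. Therefore
\[
 F'(\tau)=-\kk_\tau*e^{-\tau\T}\PP f .
\]
By \eqref{eq:Wdecay}, $F(\tau)\to0$ in $W$ as $\tau\to\infty$. Integrating over $(0,\infty)$ gives $Q_0f=Q_0\cK\PP f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}
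\begin{proof}
\textbf{Step 1: boundedness and injectivity.}
Take $\tilde\theta$ as above. The symbol $|\xi|^{2\beta}\tilde\theta$ lies in $A$ and has compact support. Its kernel is thus dominated by some $\omega*h$ as in Lemma~\ref{lem:vv}(i). Hence
\begin{equation}\label{eq:lapX}
 \|(-\Delta_v)^\beta f\|_{\LX{\gamma-2\beta}}\lesssim\|f\|_{\LX\gamma}.
\end{equation}
With Lemma~\ref{lem:transfer}, this shows that $\PP$ is bounded on $\cL^\gamma$ and on $\cG^\gamma$.

Next let $f\in\cB$ with $\|f\|_{\LH\gamma}<\infty$ and $\gamma<2\beta+d/r$, and put $g=(-\Delta_v)^\beta f$. Then $V_kg=\lambda_kb(2^{-k}D_v)V_kf$, where $b\in C_c^\infty$ equals $|\xi|^{2\beta}$ on $\supp\psi$. Lemma~\ref{lem:vv}(ii) gives
\begin{equation}\label{eq:lapH}
 \|(-\Delta_v)^\beta f\|_{\LH{\gamma-2\beta}}\lesssim\|f\|_{\LH\gamma}.
\end{equation}
As in Lemma~\ref{lem:local}, the series $\sum_k|\xi|^{2\beta}\psi(2^{-k}\xi)\,\theta\circ\delta_{-j}$ converges in $A$. So $g$ and $\sum_kV_kg$ have the same blocks, and $g\in\LH{\gamma-2\beta}$. Thus $\PP$ is bounded on $\cF^\gamma$.

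By Lemmas~\ref{lem:transfer} and~\ref{lem:unique}, $\cK\PP$ is the identity on each kinetic space. In particular $\PP$ is injective.

\smallskip\noindent\textbf{Step 2: ontoness.}
Let $\gamma$ be in the stated range, let $S$ be in the source space, and put $f=\cK S$. Theorem~\ref{thm:bounds} gives $\|f\|_{\dot Y^\gamma}+\|f\|_{\LH\gamma}\lesssim\|S\|$. Choose $S_n\in\cS_K$ converging to $S$. Each block of $\cK S_n$ converges in $L^q_tE$ to that of $f$. Since $Q_j\PP f$ depends continuously on finitely many blocks of $f$, the identity $\PP\cK S_n=S_n$ gives $\PP f=S$.

By \eqref{eq:lapX} or \eqref{eq:lapH}, $\T f=S-(-\Delta_v)^\beta f$ lies in the source space, with norm $O(\|S\|)$. So $\cK$ is a bounded inverse of $\PP$. The embedding in $\dot Y^\gamma$ follows from $f=\cK\PP f$.

\smallskip\noindent\textbf{Step 3: necessity.}
If $\PP$ is an isomorphism, its inverse is $\cK$ by Step~1. The corresponding inequality in Theorem~\ref{thm:bounds}(ii) or (iv) then holds, which forces the condition on $\gamma$.
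\end{proof}

\subsection{Consequences}\label{sec:cons}

\begin{cor}[Realisation in tempered distributions]\label{cor:real}
Let $\gamma$ be in the range of Theorem~\ref{thm:iso} and assume $\gamma<\gamma_0$. Then $f\mapsto\sum_jQ_jf$ embeds the kinetic space and its source space continuously in $\cS'(\Omega)$. With these representatives, $f=\cK S$ solves \eqref{eq:kol} in $\cS'(\Omega)$.
\end{cor}

\begin{proof}
The kinetic space embeds in $\dot Y^\gamma$, so \eqref{eq:bern} gives convergence of the series and continuity. The equation holds in $\cS'(\Omega)$ for $S\in\cS_K$. By density and \eqref{eq:lapX}, all three terms pass to the limit.
\end{proof}

For $p=q=r$ these are the solutions that \cite{AN} constructs by density under \eqref{eq:old}. A normalisation of this kind cannot be omitted, because constants have zero semi-norm and solve $\PP f=0$.

\begin{rem}
If $\gamma\ge\gamma_0$, then $\cK$ has no continuous extension from a source space to $\cS'(\Omega)$. Take $S\in\cS_K$ with $\cK S(0,0,0)\ne0$, and let $S_n(t,z)=\lambda_{-n}S(\lambda_{-n}t,\delta_{-n}z)$. In $\LX{\gamma-2\beta}$ and in $\LH{\gamma-2\beta}$ we have $\|S_n\|=2^{n(\gamma_0-\gamma)}\|S\|$. The indices of the non-zero blocks of $S_n$ tend to $-\infty$, so $S_n\to0$ weakly. But $\cK S_n(t,z)=(\cK S)(\lambda_{-n}t,\delta_{-n}z)$ tends to a non-zero constant.
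\end{rem}

\begin{cor}[Kinetic embeddings]
Let $p=q=r$, $\beta>0$ and $0<\gamma<\mathsf K/p$. Let $f\in\cL^\gamma$, or let $f\in\cF^\gamma$ with $\gamma<2\beta+\min\{1/p,1/p'\}$. For the representative of Corollary~\ref{cor:real},
\[
 \big\|(-\Delta_x)^{\frac{\gamma}{2(2\beta+1)}}f\big\|_{L^p}
 +\sup_t\|f(t)\|_{\dot B^{\gamma-2\beta/p}}
 +\|f\|_{L^{p\mathsf K/(\mathsf K-\gamma p)}}\lesssim\|f\| .
\]
\end{cor}

\begin{proof}
By \cite[Proposition~2.8 and Lemma~6.5]{AN}, which are proved for all $\beta>0$, the first and third terms are bounded by $C\|f\|_{\dot Y^\gamma}$. The second is part of that norm. Apply Theorem~\ref{thm:iso}.
\end{proof}

\section{Fractional derivatives along the transport field}\label{sec:frac}

For $f\in L^q_tE$ and $0<\mu<1$, define the distribution $|\T|^\mu f=\Gamma^{-1}|\partial_t|^\mu\Gamma f$.

\begin{thm}\label{thm:frac}
Let $0<\gamma<2\beta$ and $\mu=\gamma/(2\beta)$.
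\begin{enumerate}
\item If $f\in L^q_tE\cap\cG^\gamma$, then $\||\T|^\mu f\|_{L^q_tE}\lesssim\|f\|_{\cG^\gamma}$.
\item If $\mu<1/q$, the same holds with $\cL^\gamma$ in place of $\cG^\gamma$.
\item If $\mu\ge1/q$, there is $f\in L^q_tE\cap\cL^\gamma$ with $|\T|^\mu f\notin L^q_tE$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F_j=\Gamma Q_jf$ and $\theta'=\varphi\cdot\nabla_\xi\theta$. Since $[\T,Q_j]=-\lambda_j\theta'(\delta_{-j}D)$,
\[
 G_j:=2^{j\gamma}(F_j+\lambda_j^{-1}\partial_tF_j)
 =2^{j\gamma}\,\Gamma\big(Q_jf-\theta'(\delta_{-j}D)f+\lambda_j^{-1}Q_j\T f\big).
\]
Lemmas~\ref{lem:transfer} and~\ref{lem:vv}(i) give $\|G\|_\EE\lesssim\|f\|_{\cG^\gamma}$ and $\|G\|_{\EE+\EE_1}\lesssim\|f\|_{\cL^\gamma}$.

Let $\nu$ be the function on $\R$ with Fourier transform $|s|^\mu/(1+is)$, and let $\nu_j=\lambda_j\nu(\lambda_j\cdot)$. As $2^{j\gamma}=\lambda_j^\mu$ and $f=\sum_jQ_jf$ in $L^q_tE$,
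\[
 |\partial_t|^\mu\Gamma f=\sum_j\nu_j*_tG_j .
\]
The $m$-th derivative of $\hat\nu$ is $O(|s|^{-m}\min\{|s|^\mu,|s|^{\mu-1}\})$. A dyadic decomposition in $s$ therefore gives
\begin{equation}\label{eq:nu}
 |\nu(t)|+|t\nu'(t)|\lesssim\min\{|t|^{-\mu},|t|^{-1-\mu}\}.
\end{equation}
The $j$-th term in \eqref{eq:horm} is then $O(\min\{(\lambda_j|y|)^{1-\mu},(\lambda_j|y|)^{-\mu}\})$. Also $\sum_j|\hat\nu_j|^2\lesssim1$. By Lemma~\ref{lem:iter}, $G\mapsto\sum_j\nu_j*_tG_j$ maps $\EE$ to $L^q_tE$, which proves (i). If $\mu<1/q$, then \eqref{eq:schur} applies to $\nu$. By Minkowski's inequality the same operator maps $\EE_1$ to $L^q_tE$, which proves (ii).

For (iii), we first find $\eta\in W^{1,1}(\R)$, supported in $[0,1]$, with $|\partial_t|^\mu\eta\notin L^q$. If there were none, the closed graph theorem would give $\||\partial_t|^\mu\eta\|_q\lesssim\|\eta'\|_1$ for all such $\eta$. For $t<0$ we have $|\partial_t|^\mu\eta(t)=-c\int\eta(s)(s-t)^{-1-\mu}\dd s$. Let $\eta$ increase to $1_{(0,1)}$ with $\|\eta'\|_1=2$. We obtain $|t|^{-\mu}\in L^q(-1,0)$, which is false.

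Now take $f(t)=\eta(t)U_tg$ with $0\ne\hat g\in C_c^\infty(O)$. Then $\T f=\eta'(t)U_tg$ lies in $L^1_t\dot B^{\gamma-2\beta/q}$, so $f\in L^q_tE\cap\cL^\gamma$. However, $|\T|^\mu f=(|\partial_t|^\mu\eta)(t)\,U_tg\notin L^q_tE$.
\end{proof}

Let $\beta=\gamma=1$ and $p=q=r$. The space $\mathcal L_1^{1,p}$ of \cite[Section~9]{AN} consists of the $f$ with $f,\nabla_vf\in L^p(\Omega)$ and $\T f\in L^p_tX^{-1}+L^1_tB^{1-2/p}$. Here $X$ and $B$ are the inhomogeneous spaces. Their norms are equivalent to those of $\dot X$ and $\dot B$ at high frequencies, and to that of $L^p$ at low frequencies.

\begin{cor}
Every $f\in\mathcal L_1^{1,p}$ satisfies $|\T|^{1/2}f\in L^p(\Omega)$ if and only if $p<2$.
\end{cor}

\begin{proof}
For $p\ge2$, the function constructed above lies in $\mathcal L_1^{1,p}$. Let $p<2$, and put $f_0=\chi(D)f$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The commutator $[\T,\chi(D)]$ is a multiplier with symbol in $C_c^\infty(\R^{2d}\setminus\{0\})$. Hence $f-f_0\in L^p\cap\cL^1$, and Theorem~\ref{thm:frac}(ii) applies to it.

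The function $F=\Gamma f_0$ satisfies $F+\partial_tF\in L^p_tL^p_z+L^1_tL^p_z$. We have $|\partial_t|^{1/2}F=\nu*_t(F+\partial_tF)$, and $\nu\in L^1\cap L^p$ by \eqref{eq:nu}. Young's inequality concludes the proof.
\end{proof}

\appendix
\section{Vector-valued singular integrals}

We use the following theorem of Benedek, Calder\'on and Panzone \cite{BCP}. Let $B_1,B_2$ be reflexive Banach spaces and let $\kappa$ be an integrable function on $\R^m$ with values in the bounded operators from $B_1$ to $B_2$. Assume that
\[
 \sup_y\int_{|u|>2|y|}\|\kappa(u-y)-\kappa(u)\|\dd u\le M,
\]
and that convolution with $\kappa$ maps $L^{s_0}(B_1)$ to $L^{s_0}(B_2)$ with norm at most $M$, for one $s_0\in(1,\infty)$. Then it maps $L^s(B_1)$ to $L^s(B_2)$ with norm at most $C(m,s,s_0)M$, for all $s\in(1,\infty)$.

\begin{lem}\label{lem:iter}
Let $u$ be one of the variables $t,x,v$, and let $\kappa_j$ be integrable functions of $u$ with
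\begin{equation}\label{eq:horm}
 \sup_y\sum_j\int_{|u|>2|y|}|\kappa_j(u-y)-\kappa_j(u)|\dd u\le M .
\end{equation}
If $\sup_j|\hat\kappa_j|\le M$, then $G\mapsto(\kappa_j*_uG_j)_j$ has norm $O(M)$ on $\EE$. If $\sum_j|\hat\kappa_j|^2\le M^2$, then $G\mapsto\sum_j\kappa_j*_uG_j$ has norm $O(M)$ from $\EE$ to $L^q_tE$.
\end{lem}

\begin{proof}
We may assume that only finitely many $\kappa_j$ are non-zero. The first operator is bounded on $L^2_u(\ell^2)$ by Plancherel's theorem, and hence on all $L^s_u(\ell^2)$ by the theorem above. Suppose it is bounded on $L^s_u(B)$ for all $s$. By Fubini's theorem it is bounded on $L^{s_0}_u(L^{s_0}(B))$, and hence on $L^s_u(L^{s_0}(B))$ for all $s$. Apply this step once for each variable that is integrated before $u$ in the norm of $\EE$. The remaining variables are parameters. The second operator is treated in the same way.
\end{proof}

\begin{lem}\label{lem:vv}
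The following operators are bounded on $\EE$:
\begin{enumerate}
\item $G\mapsto(\omega_{[j]}*G_j)$, and $G\mapsto((\omega*h)_{[j]}*G_j)$ if $\int(1+|z|)^\beta|h(z)|\dd z<\infty$;
\item $G\mapsto(b(2^{n-j}D_v)G_j)$ for $b\in\cS(\R^d)$, uniformly in $n\in\Z$;
\item $G\mapsto(w_j*_tG_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa$ be a Lipschitz function on $\R^m$ with $|\kappa|+|\nabla\kappa|\lesssim(1+|u|)^{-m-1}$. Let $\rho>1$, $u_0\in\R^m$ and $\kappa_j(u)=\rho^{jm}\kappa(\rho^ju-u_0)$. The $j$-th term of \eqref{eq:horm} is always $O(\min\{\rho^j|y|,1\})$. It is $O((\rho^j|y|)^{-1})$ once $\rho^j|y|\ge2(1+|u_0|)$. So Lemma~\ref{lem:iter} applies with $M\lesssim\log(2+|u_0|)$.

Taking $u_0=0$ proves (iii), and (ii) after a shift of the index. Applying the bound in $x$ and then in $v$ shows that $G\mapsto(\omega(\cdot-z_0)_{[j]}*G_j)$ has norm $O(\log^2(2+|z_0|))$. Take $z_0=0$, or integrate against $h(z_0)\dd z_0$, to obtain (i).
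\end{proof}

\end{document}
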